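\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[A short proof of Ando's homotopy principle]{A short proof of the homotopy principle for maps with prescribed Thom-Boardman singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ando's relative homotopy principle in the existence level for maps $N^n\to P^p$, $n\geq p\geq2$, whose Boardman symbols do not exceed a given symbol. As in the original proof, the case of fold-maps is taken as known. We represent a section of the jet bundle by a family of germs $F_y$. Near a singular stratum we obtain a genuine map $x\mapsto F_{\pi(x)}(x)$, where $\pi$ is given by the implicit function theorem. No intrinsic derivatives, polynomial models or patching of maps are needed. The proof applies to every open contact-invariant condition which allows regular points and folds.
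\end{abstract}
\maketitle

\section*{Introduction}

Fix integers $n\geq p\geq2$, and consider smooth manifolds $N^n$ and $P^p$ without boundary. Boardman [B] divided the jets of maps $N\to P$ into submanifolds $\Sigma^J(N,P)$, indexed by nonincreasing sequences $J$ of nonnegative integers called symbols. The fold jets have symbol $(n-p+1,0)$. For a symbol $I$, we write $\Omega^I(N,P)\subset J^\infty(N,P)$ for the union of the $\Sigma^J(N,P)$ such that $J$ has the same length as $I$ and $J\leq I$ lexicographically. A map is \emph{$\Omega^I$-regular} if its jet extension takes values in this set and meets every Boardman manifold transversely.

The problem is to deform a section of $\Omega^I(N,P)\to N$ to the jet extension of such a map. Gromov [G1] solved it for open $N$, and du Plessis [duP] for arbitrary $N$ under a numerical condition on $I$. Eliashberg [E1], [E2] constructed maps with prescribed folds, and Ando [An1], [An2] deduced from this the case $I=(n-p+1,0)$. Starting from that case, Ando proved the following theorem.

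\begin{theorem}[{[An3, Theorem 0.1]}]\label{main}
Let $n\geq p\geq2$, and suppose that $\Omega^I(N,P)$ contains the fold jets. Let $C\subset N$ be closed. Let $s$ be a continuous section of $\Omega^I(N,P)$ which equals $j^\infty g$ on a neighborhood of $C$, where $g$ is $\Omega^I$-regular. Then $s$ is homotopic, through sections of $\Omega^I(N,P)$ and relative to a neighborhood of $C$, to $j^\infty f$ for an $\Omega^I$-regular map $f:N\to P$.
\end{theorem}

Our purpose is to give a simpler proof. It yields at the same time the later extension of the theorem to conditions invariant under the contact group $\cK$ ([An4], [An5, Theorem 1.1]). An open $\cK$-invariant set $\cO\subset J^r(n,p)$ determines an open subbundle $\cO(N,P)$ of $J^r(N,P)$. We consider the following property of $\cO$.

\smallskip
(H) \emph{For all $N$, $P$ and all closed $C\subset N$, every continuous section of $\cO(N,P)$ which is holonomic on a neighborhood of $C$ is homotopic, relative to a neighborhood of $C$, to a holonomic section of $\cO(N,P)$.}
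\smallskip

\noindent Here holonomic means equal to the jet extension of a smooth map.

\begin{theorem}\label{contact}
Let $n\geq p\geq2$ and $r\geq2$. Every open $\cK$-invariant subset of $J^r(n,p)$ containing the regular jets and the fold jets has property \textup{(H)}.
\end{theorem}

We keep the outer scheme of [An3]. The strata are treated in descending order until only folds remain, and the theorem on fold-maps is then quoted. Along each stratum we rotate the kernel bundle and apply the Hirsch immersion theorem; these two ideas come from [An3, Lemmas 5.1 and 5.2]. The relevance of $\cK$-invariance and of Lemma \ref{boardman} (2) below was recognized in [An4] and [An5].

What changes is the main step, in which the section is made holonomic near a stratum without creating new points of that stratum. In [An3, Sections 2, 3, 5 and 6] one constructs symmetric forms from the higher intrinsic derivatives and assembles them into a polynomial model. The model is then patched to $g$ and joined to $s$ by a homotopy, which has to be corrected near $C$. We replace all of this by a substitution. We write $s(y)=j^r_yF_y$ for a family of germs $F_y$, as in Gromov's theory of sheaves [G2, 2.2], and put
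\[
G(x)=F_{\pi(x)}(x),
\]
where the retraction $\pi$ is chosen so that it factors through $G$ itself. The homotopy from $s$ to $j^rG$ only moves the parameter $y$. It is therefore automatically constant near $C$, where $F_y=g$ for all $y$.

The substitution rests on the classical fact that an unfolding has the same local algebra as the germ it unfolds. Suppose, for instance, that $F_y(u,k)=(u,\varphi_y(u,k))$, with $y$ in the $u$-space, and that $G(u,k)=(u,\varphi_u(u,k))$. At a point with $u=y$ the jets of $G$ and $F_y$ may be far apart. But both germs unfold $\varphi_y(y,\cdot)$, so they have the same symbol.

Section 1 lists the results that we quote, and Section 2 contains what we need about Boardman manifolds. In Section 3 both theorems are reduced to Theorem \ref{step}, which concerns one stratum. We prepare the family $F$ in Section 4 and carry out the substitution in Section 5.

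\section{Notations and known results}

Manifolds are smooth, second countable and without boundary, but need not be compact or connected. We give them Riemannian metrics. ``Near $C$'' means ``on some neighborhood of $C$''. For nearby points $a,b\in N$ we put
\[
[a,b]_t=\exp_a(t\exp_a^{-1}b).
\]
A \emph{monomorphism} (resp.\ \emph{bundle map}) of vector bundles is a smooth map which is linear and injective (resp.\ bijective) on each fiber. Two germs $h,h'$ are \emph{$\cK$-equivalent} if, in suitable coordinates centered at their sources and targets, $h'(x)=M(x)h(x)$ for a smooth invertible matrix $M(x)$. The same term is used for their jets.

We quote two homotopy principles, both of which are also quoted in [An3].

\begin{theorem}[{[An2, Theorem 0.5], [An1, Theorem 4.1]}]\label{fold}
For $n\geq p\geq2$, the set of regular jets and fold jets in $J^2(n,p)$ has property \textup{(H)}.
\end{theorem}

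The statement in [An2] is for connected manifolds and homotopies relative to a closed set. We apply it to each component of $N$ and to a closed neighborhood of $C$.

\begin{theorem}[{[H]; see also [EM]}]\label{hirsch}
Let $\dim Y<p$. Let $m:TY\to TP$ be a monomorphism which is the differential of its base map near a closed set $D\subset Y$. Then a homotopy of monomorphisms, fixed near $D$, joins $m$ to the differential of an immersion.
\end{theorem}

We also use two standard tools.

\smallskip
(T) \emph{Thom's transversality theorem} ([GG, II.4]), in relative form. Let $D\subset N$ be closed. A smooth section of a bundle over $N$ can be made transverse over $N\setminus D$ to a given submanifold by a small homotopy fixed on $D$. Likewise, a small homotopy of a map $N\to P$, fixed on $D$, makes its jet extensions transverse over $N\setminus D$ to all Boardman manifolds. Smallness refers to the Whitney topology, so open conditions on jets are preserved.

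\smallskip
(E) \emph{Covering and extension of homotopies.} Let $S\subset Y$ be submanifolds of $N$, and let $S$ and $C$ be closed in $N$. Let $E$ be a vector bundle over $N$, $L$ a subbundle of $E|_Y$, and $b_0:E\to E'$ a bundle map. Let $m_t:L\to E'$ be a homotopy of monomorphisms, fixed near $C\cap Y$, with $m_0=b_0|L$. Then there is a homotopy of bundle maps $b_t$, fixed near $C$, with $b_t|L=m_t$ over a neighborhood of $S$ in $Y$. If the base map of $m_t$ does not depend on $t$, the same can be required of $b_t$.

\section{Boardman manifolds}

We use the definition of the symbol by Jacobian extensions ([B], [M]). Let $h$ be a germ at $x$, written in local coordinates, and let $\Phi_1$ be the list of components of $h-h(x)$. Given $\Phi_m$, let $n-j_m$ be the rank at $x$ of its Jacobian matrix. Form $\Phi_{m+1}$ by appending to $\Phi_m$ all minors of order $n-j_m+1$ of that matrix. The symbol of $j^r_xh$ is $J=(j_1,\dots,j_r)$. It is nonincreasing and $\cK$-invariant.

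By [B, Section 6], each nonempty $\Sigma^J(N,P)\subset J^r(N,P)$ is a submanifold, and
\begin{equation}\label{codim}
\codim\Sigma^J=(p-n+j_1)\mu_1-\sum_{m=1}^{r-1}(j_m-j_{m+1})\mu_{m+1}.
\end{equation}
Here $\mu_m$ is the number of nonzero integer sequences $a_m\geq\dots\geq a_r\geq0$ with $a_i\leq j_i$ for all $i$.

If a jet close to $j^r_xh$ has a symbol beginning with $j_1,\dots,j_{m-1}$, then its list $\Phi_m$ is formed by the same rule. By semicontinuity of rank, the next entry of its symbol is at most $j_m$. Hence each $\Omega^J$ is open.

\begin{lemma}\label{boardman}
Let $r>n$. Let $J$ be the symbol of an $r$-jet which is neither regular nor a fold, and suppose that $\codim\Sigma^J\leq n$. Then:

$(1)$ $\codim\Sigma^J>j_1$.

$(2)$ If $j^r_xh\in\Sigma^J(N,P)$ and $0\neq k\in\Ker d_xh$, then $d(j^rh)(k)$ is not tangent to $\Sigma^J(N,P)$.
\end{lemma}

\begin{proof}
Put $j_{r+1}=\mu_{r+1}=0$, and let $j_{m+1}<a\leq j_m$. Among the sequences counted by $\mu_1$ which begin with $a$, there are $\mu_{m+1}$ consisting of $m$ copies of $a$ and a nonzero tail. There are $m$ others of the form $(a,\dots,a,0,\dots,0)$. Thus $\mu_1\geq\sum_{m=1}^r(j_m-j_{m+1})(\mu_{m+1}+m)$, and \eqref{codim} gives
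\[
\codim\Sigma^J\geq(p-n+j_1-1)\mu_1+j_1+\dots+j_r.
\]
The first term is nonnegative because the jet is singular. As it is not a fold, either that term or $j_2$ is positive. This proves (1).

Since $r>n$, the inequality also forces $j_r=0$. So the differentials of the functions in $\Phi_r$ span $T_x^*N$. Each of these functions is either a component of $h-h(x)$ or a minor. A minor has the form $\varphi\circ j^rh$, where $\varphi$ is a polynomial in the jet coordinates which vanishes on $\Sigma^J$ by the definition of the symbol. If $dh(k)=0$ and $d(j^rh)(k)$ is tangent to $\Sigma^J$, then all these differentials vanish on $k$, and $k=0$.
\end{proof}

\section{Reduction to one stratum}

We first dispose of two routine points.

\begin{lemma}\label{routine}
Let $\cO\subset J^r(n,p)$ be open and $\cK$-invariant.

$(1)$ For $r<r'\leq\infty$, property \textup{(H)} holds for $\cO$ if and only if it holds for the inverse image of $\cO$ in $J^{r'}(n,p)$.

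$(2)$ It suffices to verify \textup{(H)} for smooth sections transverse to a given $\Sigma^J$.
\end{lemma}

\begin{proof}
(1) In exponential coordinates, a lift to $J^{r'}(N,P)$ of a map $X\to J^r(N,P)$ is a sequence of sections of vector bundles over $X$, namely the Taylor terms of degree greater than $r$. For $X=N$ or $N\times[0,1]$, a lift given on a closed subset therefore extends to $X$. Let $D$ be a small closed neighborhood of $C$. To pass from $r$ to $r'$, lift the homotopy, with prescribed values on $(N\times\{0,1\})\cup(D\times[0,1])$. To pass from $r'$ to $r$, lift the section so that it is holonomic on $D$, and project the resulting homotopy.

(2) Let $s=j^rg$ on an open set $U\supset C$. Choose closed sets $D_1,\dots,D_4$ of $N$ inside $U$, each the closure of its interior, with $C\subset\Int D_1$ and $D_i\subset\Int D_{i+1}$. By (T), perturb $g$ on $\Int D_4\setminus D_1$ so that $j^rg$ is transverse to $\Sigma^J$ there, and change $s$ accordingly. Then smooth and perturb $s$ outside $D_3$ to make it transverse there too. Now $s$ is transverse on $N\setminus D_1$ and holonomic near $D_2$. Apply (H) to the manifold $N\setminus D_1$ and its closed subset $D_2\setminus D_1$, and extend by the constant homotopy on $D_1$.
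\end{proof}

The next theorem is proved in Section 5.

\begin{theorem}\label{step}
Let $r>n$, and let $\cO\subset J^r(n,p)$ be open and $\cK$-invariant. Suppose that the largest symbol $J$ occurring in $\cO$ exceeds the fold symbol, and put $\Sigma=\cO(N,P)\cap\Sigma^J(N,P)$. Let $s$ be a smooth section of $\cO(N,P)$ which is transverse to $\Sigma$ and equals $j^rg$ near a closed set $C$. Put $S=s^{-1}(\Sigma)$.

Then there is a homotopy $s_t$ of sections of $\cO(N,P)$, fixed near $C$, such that $s_0=s$, $s_t^{-1}(\Sigma)=S$ for all $t$, and $s_1$ is holonomic near $C\cup S$.
\end{theorem}

Note that $\cO'=\cO\setminus\Sigma^J$ is open by Section 2, so $S$ is closed in $N$.

\begin{proof}[Proof of Theorem \ref{contact}]
By Lemma \ref{routine} (1) we may take $r>n$. We use induction on the largest symbol $J$ occurring in $\cO$; there are only finitely many symbols of length $r$. If $J$ is the fold symbol, then (H) follows from Theorem \ref{fold} and Lemma \ref{routine} (1).

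Otherwise, by Lemma \ref{routine} (2), we need only consider sections as in Theorem \ref{step}. The section $s_1$ given by that theorem is holonomic near some closed neighborhood $D$ of $C\cup S$, and over $N\setminus S$ it takes values in $\cO'$. Apply (H) for $\cO'$ to $N\setminus S$ and $D\setminus S$, and extend by the constant homotopy on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Omega^I$ is the inverse image of an open $\cK$-invariant set of jets of finite order, and it contains the regular jets and the fold jets. By Theorem \ref{contact} and Lemma \ref{routine} (1), $s$ is homotopic to a section $j^\infty f$ of $\Omega^I(N,P)$. The homotopy is fixed on the closure $D$ of a small open neighborhood of $C$. Use (T) to make $j^\infty f$ transverse to all Boardman manifolds outside $D$. On $D$ we still have $j^\infty f=j^\infty g$, which is transverse by hypothesis.
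\end{proof}

\section{Lemmas}

From now on we are in the situation of Theorem \ref{step}. We may assume $S\neq\emptyset$, so that Lemma \ref{boardman} applies to $J$.

For $X\subset N$, put $\Delta_X=\{(x,x):x\in X\}$. A \emph{family} is a smooth map $F$ from a neighborhood of $\Delta_N$ in $N\times N$ to $P$. We shrink this neighborhood freely. We write $F_y=F(y,\cdot)$ and
\[
f(y)=F(y,y),\qquad A_y=d_y(F_y),\qquad W=\{(y,x):j^r_xF_y\in\Sigma\}.
\]
The family \emph{represents} the section $y\mapsto j^r_yF_y$. We call it \emph{adapted} if
\begin{itemize}
\item[(i)] this section takes values in $\cO(N,P)$;
\item[(ii)] $F(y,x)=g(x)$ near $\Delta_C$;
\item[(iii)] $W$ is a submanifold transverse to $\Delta_N$, and $W\cap\Delta_N=\Delta_S$.
\end{itemize}

The section $s$ is represented by an adapted family. Indeed, in exponential coordinates at the source and target of $s(y)$, take the polynomial of degree at most $r$ with this jet. For $y$ near $C$ the germ of $g$ has the same jet, so a convex combination with weights depending only on $y$ achieves (ii). Condition (iii) holds because $(y,x)\mapsto j^r_xF_y$ restricts on $\Delta_N$ to $s$, which is transverse to $\Sigma$.

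By a \emph{deformation} we mean a smooth homotopy of adapted families fixed near $\Delta_C$. It induces a homotopy of sections which is fixed near $C$ and keeps the inverse image of $\Sigma$ equal to $S$.

For an adapted family and $c\in S$, put
\[
K_c=\Ker A_c,\qquad W_c=T_{(c,c)}W\subset T_cN\oplus T_cN.
\]
The spaces $K_c$ form a bundle $K$ of rank $j_1$ over $S$. Lemma \ref{boardman} (2), applied to $F_c$, gives
\begin{equation}\label{vertical}
(0,k)\notin W_c\qquad\text{for }0\neq k\in K_c.
\end{equation}

The two lemmas below arrange two first-order conditions. Both would be automatic if $F_y$ did not depend on $y$.

\begin{lemma}\label{source}
After a deformation of $F$, we have
\begin{equation}\label{horizontal}
(k,0)\in W_c\qquad\text{for all }c\in S,\ k\in K_c.
\end{equation}
\end{lemma}

\begin{proof}
Since $W$ is transverse to $\Delta_N$, there is a homomorphism $\kappa:K\to TN|_S$ over $S$ with
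\[
(\kappa k,\kappa k)\equiv(0,k)\pmod{W_c}.
\]
Near $C$ the inclusion has this property, by (ii). Using a partition of unity, we take $\kappa$ to be the inclusion there. By \eqref{vertical}, $\kappa$ is injective.

The space of linear injections $\mathbf R^{j_1}\to\mathbf R^n$ is $(n-j_1-1)$-connected, and $\dim S\leq n-j_1-1$ by Lemma \ref{boardman} (1). So the inclusion is joined to $\kappa$ by a homotopy of monomorphisms over $S$, fixed near $C\cap S$. By (E) there are automorphisms $\beta_t$ of $TN$ over $N$, equal to the identity for $t=0$ and near $C$, with $\beta_1|K=\kappa$. Put
\[
F^t_y=F_y\circ\exp_y\circ\beta_t^{-1}\circ\exp_y^{-1}.
\]
The set $W$ of the family $F^t$ is the image of the original one under the diffeomorphism $(y,x)\mapsto(y,\exp_y\beta_t\exp_y^{-1}x)$, which fixes $\Delta_N$. Hence $F^t$ is a deformation.

For $t=1$ the differential of this diffeomorphism at $(c,c)$ is $(v,v+w)\mapsto(v,v+\beta_1w)$. It sends $(\kappa k,\kappa k-k)\in W_c$ to $(\kappa k,0)$. The kernel bundle of $F^1$ is $\kappa(K)$, so $F^1$ satisfies \eqref{horizontal}.
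\end{proof}

\begin{lemma}\label{target}
After a further deformation, which preserves \eqref{horizontal}, there is a submanifold $Y\supset S$ of $N$ such that

$(1)$ $T_cN=T_cY\oplus K_c$ for all $c\in S$;

$(2)$ $f|Y$ is an immersion with differential $A|TY$.
\end{lemma}

\begin{proof}
If $k\in K_c\cap T_cS$, then $(k,k)$ and $(k,0)$ lie in $W_c$, so $k=0$ by \eqref{vertical}. Exponentiating a small open disk bundle in a complement of $TS\oplus K$, we obtain a submanifold $Y$ which satisfies (1) and on which $A|TY$ is injective.

We have $\dim Y=n-j_1<p$, and $A=df$ near $C$. By Theorem \ref{hirsch} there is a homotopy of monomorphisms $m_t$, fixed near $C\cap Y$, from $A|TY$ to the differential of an immersion. Apply (E) to the subbundle $A(TY)$ of $f^*TP|_Y$ and the canonical map $b_0:f^*TP\to TP$. After shrinking $Y$ around $S$, we get bundle maps $b_t:f^*TP\to TP$, covering maps $f_t$ and fixed near $C$, with $b_t\circ A|TY=m_t$. Put
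\[
F^t_y=\exp_{f_t(y)}\circ\, b_t\circ\exp_{f(y)}^{-1}\circ F_y.
\]
Each $F_y$ has been composed with a local diffeomorphism of the target, so $W$ and $K$ do not change. The family $F^1$ satisfies (2).
\end{proof}

\section{Proof of Theorem \ref{step}}

We may assume that $s$ is represented by an adapted family $F$ satisfying the conclusions of Lemmas \ref{source} and \ref{target}.

Let $V$ be a neighborhood of the zero section $Y$ in the normal bundle of the immersion $f|Y$, so small that the exponential map $V\to P$ is a local diffeomorphism. Let $\rho:V\to Y$ be the projection. Near $\Delta_Y$ in $N\times N$, we lift $F$ to $V$ so that $F(y,y)=y$ for $y\in Y$. We keep the name $F$ for the lift, and regard jets into $V$ as jets into $P$ by composition.

For $y\in Y$, let $\partial F(y,x):T_yY\to T_{F(y,x)}V$ denote the derivative of $F$ in the first variable along $Y$. On $T_yY$ we have $df=\partial F(y,y)+A_y$, so Lemma \ref{target} (2) gives
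\begin{equation}\label{still}
\partial F(y,y)=0\qquad\text{for }y\in Y.
\end{equation}

Now consider the equation
\[
\rho(F(y,x))=y
\]
for the unknown $y\in Y$. When $x\in Y$, it has the solution $y=x$, and there the $y$-derivative of the left side vanishes by \eqref{still}. By the implicit function theorem, the solutions near $\Delta_Y$ form the graph $y=\pi(x)$ of a smooth retraction $\pi$ of a neighborhood of $Y$ onto $Y$. We define $G$ on this neighborhood by
\begin{equation}\label{G}
G(x)=F(\pi(x),x),\qquad\text{so that}\qquad\pi=\rho\circ G.
\end{equation}
For $c\in S$, \eqref{still} and \eqref{G} give $d_c\pi=d\rho\circ A_c$. Thus $d_c\pi$ is the projection onto $T_cY$ along $K_c$.

\begin{proof}[Proof of Theorem \ref{step}]
For $z$ in a small open neighborhood $U$ of $S$ and $0\leq t\leq1$, put
\begin{align*}
\sigma_t(z)&=j^r_z\bigl(x\mapsto F([z,\pi(z)]_t,\,x)\bigr),\\
\tau_t(z)&=j^r_z\bigl(x\mapsto F([\pi(z),\pi(x)]_t,\,x)\bigr).
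\end{align*}
Then $\sigma_0=s$, $\sigma_1=\tau_0$ and $\tau_1=j^rG$. We claim that, if $U$ is small enough, all these sections take values in $\cO(N,P)$ and meet $\Sigma$ exactly over $S$.

\smallskip
\emph{The homotopy $\sigma_t$.} On $S$ we have $\sigma_t=s$. Since $\cO$ is open, $\sigma_t$ takes values in $\cO(N,P)$ for small $U$. Moreover, $\sigma_t(z)\in\Sigma$ if and only if the point
\[
e(z,t)=([z,\pi(z)]_t,\,z)
\]
lies in $W$. At $(c,t)$ with $c\in S$, the derivative of $e$ in $z$ is
\[
v\longmapsto(v,v)-t\,(v-d_c\pi(v),\,0).
\]
As $v-d_c\pi(v)\in K_c$, the last term lies in $W_c$ by \eqref{horizontal}. By (iii), $e$ is therefore transverse to $W$ along $S\times[0,1]$. Near this set, $e^{-1}(W)$ is a manifold which contains $S\times[0,1]$ and has the same dimension, so the two coincide. The claim for $\sigma_t$ follows by compactness of $[0,1]$.

\smallskip
\emph{The homotopy $\tau_t$.} We show that the $\cK$-class of $\tau_t(z)$ does not depend on $t$. Since $\tau_0=\sigma_1$, this suffices. The endomorphism
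\[
L_z=\partial F(\pi(z),z)\circ d_{G(z)}\rho
\]
of $T_{G(z)}V$ vanishes for $z\in S$ by \eqref{still}. Shrink $U$ so that $\|L_z\|<1$ on $U$.

Fix $z\in U$ and $t$. Choose coordinates on $Y$ centered at $\pi(z)$, and on $V$ centered at $G(z)$, in which $\rho$ is a linear projection. For $(w,x)\in Y\times N$ near $(0,z)$, consider the difference
\[
F([\pi(z),w]_t,\,x)-F(w,x).
\]
It vanishes for $w=0$, and its $w$-derivative at $(0,z)$ is $(t-1)\partial F(\pi(z),z)$. By Hadamard's lemma it equals $B(w,x)w$, where $B$ is a smooth matrix and $B(0,z)$ is that derivative. Substituting $w=\pi(x)=\rho\,G(x)$, we obtain
\[
F([\pi(z),\pi(x)]_t,\,x)=\bigl(1+B(\pi(x),x)\,\rho\bigr)\,G(x).
\]
At $x=z$ the matrix on the right is $1-(1-t)L_z$, which is invertible. So $\tau_t(z)$ is $\cK$-equivalent to $j^r_zG$ for every $t$. This proves the claim.

\smallskip
\emph{Extension to $N$.} By (ii), both homotopies are constant on an open neighborhood $U_0$ of $C\cap S$. Remove from $U$ the closed set $C\setminus U_0$, which is disjoint from $S$. Let $h_t$, $0\leq t\leq1$, be $\sigma_t$ followed by $\tau_t$. Choose a smooth function $\chi:N\to[0,1]$ with support in $U$ and equal to $1$ near $S$. Put
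\[
s_t(z)=h_{t\chi(z)}(z)\quad\text{for }z\in U,\qquad s_t(z)=s(z)\quad\text{for }z\notin U.
\]
This homotopy is fixed near $C$. By the claim it takes values in $\cO(N,P)$ and satisfies $s_t^{-1}(\Sigma)=S$. Finally, $s_1$ equals $j^rg$ near $C$ and $j^rG$ near $S$, so it is holonomic near $C\cup S$.
\end{proof}

\end{document}
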